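\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Norms of logarithmic primaries]
{Norms of logarithmic primaries for superconformal algebras and minimal $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The residues of Virasoro conformal blocks are governed by Zamolodchikov's product formula for the norms of logarithmic primaries, which Yanagida proved in 2011. Analogous formulas were conjectured by Belavin and Zamolodchikov for the $N=1$ superconformal algebra, and by Ahn, Stanishkov and Stoilov for the $N=2$ algebra. We prove: (i) the $N=1$ formula in the Ramond sector; (ii) one formula for the neutral singular vectors of all minimal $W$-algebras, among them the $N=3$, $N=4$ and Bershadsky--Polyakov algebras; (iii) the $N=2$ formulas for both neutral and charged singular vectors.
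\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

In 1984, Alexei Zamolodchikov \cite{Z84} found a recursion for Virasoro conformal blocks. Its constants have the following meaning \cite{Z04}. Use ordered monomials to identify the Verma modules $M(h)$ with a single vector space, and let $\langle\cdot,\cdot\rangle_h$ be the contravariant form for which the highest weight vector $v$ has norm $1$. For a singular vector $\chi\in M(h_0)$ of positive level, the \emph{norm of the logarithmic primary} is
\[
\cN(\chi):=\frac{d}{dh}\langle\chi,\chi\rangle_h\Big|_{h=h_0}.
\]
Write $x_{i,j}:=ib+j/b$. For positive integers $r,s$ and $\ep\in\{1,2\}$, denote
\begin{equation}\label{R}
R^{(\ep)}_{r,s}:=\frac{2\,\ep^{1-rs}}{x_{r,s}}
\prod_{\substack{1-r\leq i\leq r,\ 1-s\leq j\leq s\\ i\equiv j\ (\mathrm{mod}\ \ep),\ (i,j)\neq(0,0)}}x_{i,j}.
\end{equation}
At central charge $1+6x_{1,1}^2$ and $h_0=(x_{1,1}^2-x_{r,s}^2)/4$, the Virasoro Verma module has a singular vector $\chi=L_{-1}^{rs}v+\cdots$. Zamolodchikov's formula states that
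\begin{equation}\label{Zam}
\cN(\chi)=R^{(1)}_{r,s}.
\end{equation}
In 2011, Yanagida \cite{Y11} proved \eqref{Zam} by means of free fields and Jack polynomials.

In 2006, Belavin and Zamolodchikov \cite{BZ} conjectured analogues of \eqref{Zam} for both sectors of the $N=1$ superconformal algebra. Ahn, Stanishkov and Stoilov \cite{ASS} later did the same for the $N=2$ algebra. These conjectures were extrapolated from low levels, and such formulas are an input to the recursions by which superconformal blocks are computed \cite{HJS07,Su,LSWY}. The closest results that we know express $N=1$ Whittaker vectors through pairs of Virasoro ones \cite{BBFLT,BS}, and $N=2$ Whittaker vectors through those of $\widehat{\mathfrak{sl}}_2$ \cite{BW}. We are not aware of a published proof of the conjectures, or of a formula for general minimal $W$-algebras.

The Ramond algebra is generated by a Virasoro algebra of central charge $c$ and by $G_j$, $j\in\ZZ$, with
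\[
[L_i,G_j]=(\tfrac i2-j)G_{i+j},\qquad
\{G_i,G_j\}=2L_{i+j}+\tfrac c3(i^2-\tfrac14)\delta_{i+j,0}.
\]
We take the Verma module with $G_0v=\beta v$, so that $h=\beta^2+c/24$. Near $\beta\neq0$ the weight $h$ is a local coordinate, and so $\cN$ is defined. The first theorem settles the Ramond case of the Belavin--Zamolodchikov conjecture.

\begin{thm}\label{thm-R}
Let $b$ be transcendental, $c=\frac32+3x_{1,1}^2$, and let $r,s$ be positive integers with $r+s$ odd. For $\beta^2=-x_{r,s}^2/8$, the singular vector of level $rs/2$ can be normalized as $\chi=L_{-1}^{rs/2}v+\cdots$, and then
\[
\cN(\chi)=R^{(2)}_{r,s}.
\]
\end{thm}

Next, let $W=W^k(\fg,\theta)$ be a minimal $W$-algebra of a basic simple Lie superalgebra $\fg$ \cite{KRW,KW}. It is generated by the Virasoro field $L$, currents $J^a$ for $a\in\fg^\natural$, and fields $G^u$ of weight $3/2$ for $u\in\fg_{-1/2}$. Its Verma modules $M(\Lambda,h)$ depend on $h$ and on a weight $\Lambda$ of the Cartan subalgebra $\fh^\natural\subset\fg^\natural$. If $0$ is not a weight of $\fg_{-1/2}$, put $\ep=1$ and $D=L_{-1}$. Otherwise put $\ep=2$ and $D=G_{-1/2}$, where $G$ is the normalized generator of $\fh^\natural$-weight zero. Set
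\begin{equation}\label{tb}
t:=k+h^\vee,\qquad b^2:=-\ep t .
\end{equation}
For positive integers $r\equiv s\pmod\ep$ there is a value $h_{r,s}$ at which $M(\Lambda,h)$ has a \emph{neutral} singular vector, that is, one of $\fh^\natural$-weight $\Lambda$. Its level is $rs/\ep$. Section~\ref{s-notation} gives the details.

Such a vector $\chi$ has two natural leading coefficients. Discard the images of the modes $J^a_{-j}$ $(j\geq1)$, $G^u_{-m}$ $(m\geq\frac32)$ and $L_{-j}$ $(j\geq2)$, and of all creation modes of positive $\fh^\natural$-weight. Then $\chi$ becomes a multiple $w_+(\chi)D^{rs}v$. Using negative weights instead gives $w_-(\chi)$. The second theorem says that the algebra enters the norm only through $\ep$, $b$ and these two numbers.

\begin{thm}\label{thm-W}
Let $(k,\Lambda)$ be generic and $r\equiv s\pmod\ep$. If $\chi$ is the neutral singular vector of level $rs/\ep$ in $M(\Lambda,h_{r,s})$, then $w_\pm(\chi)\neq0$ and
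\begin{equation}\label{main-W}
\cN(\chi)=R^{(\ep)}_{r,s}\,w_+(\chi)\,w_-(\chi).
\end{equation}
\end{thm}

Note that $\fg=\mathfrak{sl}_2$ gives \eqref{Zam}, and $\fg=\mathfrak{osp}(1|2)$ gives the Neveu--Schwarz formula of \cite{BZ}. The choices $\mathfrak{sl}_3$ and $\mathfrak{psl}(2|2)$ give the Bershadsky--Polyakov and small $N=4$ algebras. The choices $\mathfrak{osp}(3|2)$ and $D(2,1;a)$ give the $N=3$ and big $N=4$ algebras with their free fields split off.

For $\fg=\mathfrak{sl}(2|1)$ we obtain the $N=2$ algebra with $c=3-6t$. Here
\begin{gather*}
[J_i,J_j]=\tfrac c3\,i\,\delta_{i+j,0},\qquad [J_i,G^\pm_m]=\pm G^\pm_{i+m},\qquad \{G^\pm_l,G^\pm_m\}=0,\\
\{G^+_l,G^-_m\}=2L_{l+m}+(l-m)J_{l+m}+\tfrac c3(l^2-\tfrac14)\delta_{l+m,0},
\end{gather*}
where $l,m\in\frac12+\ZZ$. Let $J_0v=qv$, and order monomials so that $G^+_{-1/2}$ stands to the left of $G^-_{-1/2}$. The third theorem gives the norms for both series of singular vectors considered in \cite{ASS}.

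\begin{thm}\label{thm-2}
Let $(t,q)$ be generic and $b^2=-t$.
\begin{enumerate}
\item If $h=\big((rt-s)^2-t^2-q^2\big)/(4t)$, the singular vector $\chi=L_{-1}^{rs}v+\cdots$ satisfies
\[
\cN(\chi)=R^{(1)}_{r,s}\prod_{j=1}^{r}\frac{q+s+(2j-r-1)t}{q-s+(2j-r-1)t}.
\]
\item If $n\geq0$ and $h=\pm(n+\frac12)q+n(n+1)t$, the singular vector $\chi=L_{-1}^{n}G^\pm_{-1/2}v+\cdots$ satisfies
\[
\cN(\chi)=2\,(n!)^2\prod_{j=n+1}^{2n}(jt\pm q)(jt\pm q+1).
\]
\end{enumerate}
\end{thm}

We do not treat the charged singular vectors of other minimal $W$-algebras, or twisted sectors other than that of Theorem~\ref{thm-R}.

The proofs of Theorems~\ref{thm-R} and \ref{thm-W} compare a pairing of Whittaker vectors with an instanton sum. Identities of this kind were proposed by Gaiotto \cite{Ga} for the Virasoro algebra, and by V.~Belavin and Feigin \cite{BF} and Ito \cite{Ito} for $N=1$. A reduction of $N=4$ blocks to Virasoro blocks appears in \cite{LSSWY}. In \cite{Po,FL,HJS10} the two sides are matched through their residues, with \eqref{Zam} as an input. We use no norm formula as an input, because the rate of decay in $h$ already forces the unknown residues. There are four steps.

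\begin{enumerate}
\item \textbf{Rationality.} Pairing $w_+$ with $w_-$ through the inverse Gram matrix at level $n/\ep$ gives a rational function $Z_n(h)$.

\item \textbf{Behaviour at infinity.} The function $Z_n$ decays like $h^{-\lceil n/\ep\rceil}$, with an explicit leading coefficient.

\item \textbf{Determination of poles.} The charged zeros of the Kac determinant are not poles of $Z_n$; this is why two opposite functionals are needed. The residues at the neutral zeros are known from lower levels, except for those with $rs=n$.

\item \textbf{Comparison.} A limit $F_n$ of instanton sums has the same properties. The numerator of $Z_n-F_n$ then has negative degree, so it vanishes.
\end{enumerate}

The degree count in step (4) falls short only at levels $1$ and $3$ of the Ramond algebra. Level $1$ is a direct computation, and level $3$ is forced by the conditions at level $4$.

Section~\ref{s-notation} fixes notation and quotes the determinant formulas. Section~\ref{s-tools} constructs $F_n$ and proves the comparison lemma. The functionals $w_\pm$ are built in Section~\ref{s-w}. Steps (1) and (2) occupy Section~\ref{s-inf}, and step (3) occupies Section~\ref{s-poles}. The three theorems are proved in Sections~\ref{s-R}, \ref{s-W} and \ref{s-2}.

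\section{Basic notation}\label{s-notation}

In this section we describe the modules and their Gram determinants.

We distinguish three \emph{types}. Each has a value of $\ep$ and a set $K$ of pairs $(r,s)$ of positive integers:
\[
\text{V: }\ep=1,\ \text{all pairs};\qquad
\text{NS: }\ep=2,\ r+s\text{ even};\qquad
\text{R: }\ep=2,\ r+s\text{ odd}.
\]
The number $b$ is always transcendental. Given a constant $h_*$, we write
\begin{equation}\label{hrs}
h=h_*-\frac{x^2}{4\ep},\qquad h_{r,s}:=h_*-\frac{x_{r,s}^2}{4\ep}.
\end{equation}
Then $h_{r,-s}=h_{r,s}+rs/\ep$, and the numbers $h_{r,\pm s}$ with $r,s\geq1$ are distinct.

\subsection{Minimal $W$-algebras}

The facts in this subsection are from \cite[Sections 5--7]{KW}. Let $\fg=\bigoplus_{|j|\leq1}\fg_j$, $j\in\frac12\ZZ$, be the minimal gradation defined by an even root $\theta$ with $(\theta|\theta)=2$. The Casimir operator acts on $\fg$ by $2h^\vee$, and $\fg^\natural$ is the centralizer of the $\mathfrak{sl}_2$ attached to $\theta$. The invariant form is nondegenerate on $\fh^\natural$. Choose an element of $\fh^\natural$ on which the nonzero weights of $\fg^\natural$ and $\fg_{-1/2}$ take nonzero real values. We compare weights by these values. This fixes the positive roots of $\fg^\natural$ and its Weyl vector $\rho^\natural$.

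The fields $J^a$ and $G^u$ are primary and have the parities of $a$ and $u$. The $J^a_j$ $(j\in\ZZ)$ form an affine superalgebra, and for $l,m\in\frac12+\ZZ$,
\begin{equation}\label{GG}
[J^a_j,G^u_m]=G^{[a,u]}_{j+m},\qquad
[G^u_l,G^{u'}_m]=B(u,u')L_{l+m}+\cdots.
\end{equation}
Here $B$ is a nondegenerate even $\fg^\natural$-invariant form. The dots stand for a linear combination of $(\,{:}J^aJ^{a'}{:}\,)_{l+m}$, $J^a_{l+m}$ and $\delta_{l+m,0}$.

If $0$ is not a weight of $\fg_{-1/2}$, we say that $W$ has type V. Otherwise $W$ has type NS. In that case the zero weight space is the odd root space of $-\theta/2$. We span it by $u_0$ with $B(u_0,u_0)=2$, and put $G=G^{u_0}$.

The \emph{creation modes} are the negative modes and the $J^a_0$ with $a$ a negative root vector. Ordered monomials in them, applied to $v$, form a basis of $M(\Lambda,h)$. In this basis all modes act polynomially in $h$. Let $p(\nu,d)$ be the dimension of the subspace of $\fh^\natural$-weight $\Lambda+\nu$ and level $d$. Let $S_{\nu,d}(h)$ be the Gram matrix of the symmetric contravariant form on it. The adjoint of $L_j$ is $L_{-j}$, and the adjoints of $J^a_j$, $G^u_m$ are modes $J^{a'}_{-j}$, $G^{u'}_{-m}$ of opposite weight. In type NS we arrange that $G_{-m}$ is adjoint to $G_m$, multiplying the form by $(-1)^{2d}$ if necessary.

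Let $\KK$ be the field generated by the scalar products of roots. Take coordinates of $\Lambda$ in a basis made of restrictions of roots. We call $(k,\Lambda)$ \emph{generic} if $t$ and these coordinates are algebraically independent over $\KK$, and we assume this from now on. Translation of $\Lambda$ by a weight of $\fg$ preserves genericity. Put
\[
h_*:=\frac{2(\Lambda|\Lambda+2\rho^\natural)-(k+1)^2}{4t},\qquad
\Omega(\Lambda,h):=4t(h-h_*),
\]
so that $\Omega(\Lambda,h_{r,s})=(rt-s/\ep)^2$. Also put
\[
P_{\gamma,m,n}(\Lambda):=2(\Lambda+\rho^\natural|\gamma)+2mt-n\big((\gamma|\gamma)+\tfrac12\big).
\]

\begin{prop}[{Kac--Wakimoto \cite[Section 7]{KW}}]\label{prop-KW}
Up to a nonzero factor independent of $h$,
\begin{equation}\label{detW}
\det S_{\nu,d}=\prod_{(r,s)\in K}(h-h_{r,s})^{p(\nu,d-rs/\ep)}
\prod_{u,m,n}\big(\Omega(\Lambda,h)-P_{\gamma_u,m,n}(\Lambda)^2\big)^{\eta_u^{n-1}p(\nu+n\gamma_u,\,d-nm)}.
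\end{equation}
Here $u$ runs over the vectors of nonzero weight $\gamma_u$ in a homogeneous weight basis of $\fg_{-1/2}$, the sign $\eta_u$ is $1$ for even $u$ and $-1$ for odd $u$, $m\in\{\frac12,\frac32,\dots\}$, and $n\in\{1,2,\dots\}$.
\end{prop}

Note that $(\gamma_u|\gamma_u)=-\frac12$ when $u$ is odd, so the corresponding factors do not depend on $n$. We call the zeros of the first product \emph{neutral} and those of the second \emph{charged}.

\subsection{The Ramond algebra}

This algebra has type R, and $h_*=c/24$. Its Verma module has a basis of ordered monomials $Av$ in $L_{-j},G_{-j}$ $(j\geq1)$. The adjoints of $L_j,G_j$ are $L_{-j},G_{-j}$. We keep the notation $p(\nu,d)$ and $S_{\nu,d}$, with $\nu=0$. Up to a nonzero constant,
\begin{equation}\label{detR}
\det S_{0,d}=\prod_{(r,s)\in K}(h-h_{r,s})^{p(0,d-rs/2)};
\end{equation}
see \cite{MRC}. The formula is usually given for the even part of the $\ZZ_2$-graded Verma module. There $Av$ is replaced by $AG_0v$ for odd $A$, which accounts for the additional factor $(h-c/24)^{p(0,d)/2}$ when $d>0$.

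\section{Main tools}\label{s-tools}

In this section we prepare three tools: explicit solutions of a residue recursion, a comparison lemma, and a formula for the residue of an inverse matrix.

\subsection{Instanton sums}

For partitions $\lambda,\mu$, with conjugates $\lambda',\mu'$, let
\[
N_{\lambda\mu}(Q):=\prod_{(i,j)\in\mu}\big(1-Qq_1^{j-\lambda_i}q_2^{\mu'_j-i+1}\big)
\prod_{(i,j)\in\lambda}\big(1-Qq_1^{\mu_i-j+1}q_2^{i-\lambda'_j}\big),
\]
and
\[
I_n(Q):=\sum_{|\lambda|+|\mu|=n}\frac1{N_{\lambda\lambda}(1)N_{\mu\mu}(1)N_{\lambda\mu}(Q)N_{\mu\lambda}(Q^{-1})}.
\]
We need two identities from \cite[Sections 2 and 4]{NY}. Let $V_\lambda=\sum_{(i,j)\in\lambda}q_1^{j-1}q_2^{i-1}$, and let $V_\lambda^*$ be obtained by inverting $q_1,q_2$. The monomials that multiply $Q$ in $N_{\lambda\mu}(Q)$ add up to
\begin{equation}\label{char}
V_\lambda^*+q_1q_2V_\mu-(1-q_1)(1-q_2)V_\lambda^*V_\mu .
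\end{equation}
Moreover, the sums $A_m:=\sum_{|\lambda|=m}N_{\lambda\lambda}(1)^{-1}$ satisfy
\begin{equation}\label{rank1}
\sum_{m\geq0}A_mz^m=\exp\sum_{j\geq1}\frac{z^j}{j(1-q_1^j)(1-q_2^j)}.
\end{equation}
We also need the following recursion. In its source the parameters are $(q,t)=(q_1^{-1},q_2)$, and the terms for $(r,s)$ and $(-r,-s)$ are written separately.

\begin{prop}[Yanagida \cite{Y10}]
Let $U_{r,s}=q_1^rq_2^s$, and let $\Pi_{r,s}$ be the product of $1-U_{i,j}$ over $1-r\leq i\leq r$, $1-s\leq j\leq s$, $(i,j)\neq(0,0)$. For $n\geq1$,
\begin{equation}\label{recI}
I_n(Q)=\sum_{\substack{r,s\geq1\\ rs\leq n}}
\frac{U_{r,s}-U_{r,s}^{-1}}{Q+Q^{-1}-U_{r,s}-U_{r,s}^{-1}}\cdot\frac{I_{n-rs}(U_{r,-s})}{\Pi_{r,s}}.
\end{equation}
\end{prop}

For each type, define rational functions of $h$ by $F_0=1$ and
\begin{equation}\label{F}
F_n(h):=\sum_{\substack{(r,s)\in K\\ rs\leq n}}\frac{F_{n-rs}(h_{r,-s})}{R^{(\ep)}_{r,s}\,(h-h_{r,s})}\qquad(n\geq1).
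\end{equation}
Each summand is of order $h^{-1}$, but the sum is much smaller. To see this we take a limit of \eqref{recI}. For $\ep=2$ it is the root of unity limit used in \cite{Ki} to reach instantons on $\CC^2/\ZZ_2$.

\begin{prop}\label{prop-F}
Let $n\geq0$, with $n$ even in type R. As $h\to\infty$,
\begin{equation}\label{decay}
F_n(h)\sim\frac1{\lfloor n/\ep\rfloor!\,(2h)^{\lceil n/\ep\rceil}}.
\end{equation}
\end{prop}

\begin{proof}
Take $(\sigma,\tau)=(1,1),(-1,1),(-1,-1)$ in types V, NS, R respectively. Thus $(r,s)\in K$ exactly when $\sigma^{r+s}=\tau$. Substitute
\[
q_1=\sigma e^{-yb},\qquad q_2=\sigma e^{-y/b},\qquad Q=\tau e^{-yx}.
\]
We first show, by induction on $n$ for all types together, that
\begin{equation}\label{limit}
F_n(h)=\lim_{y\to0}\big(\ep^3y^{4/\ep}\big)^nI_n(Q)
\end{equation}
whenever $x\neq\pm x_{r,s}$ for all $r,s\geq1$.

Call a factor \emph{small} if it tends to $0$ with $y$. The other factors tend to $2$. In $\Pi_{r,s}$ the small factors are the $4rs/\ep-1$ factors with $i\equiv j\pmod\ep$, so
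\[
\Pi_{r,s}\sim y^{4rs/\ep-1}\ep^{2rs}\prod x_{i,j},
\]
with the product as in \eqref{R}. For $(r,s)\in K$, the first fraction in \eqref{recI} is asymptotic to
\[
\frac{-2x_{r,s}}{y(x^2-x_{r,s}^2)}=\frac{x_{r,s}}{2\ep y(h-h_{r,s})}.
\]
For $(r,s)\notin K$ it is $O(y)$. In both cases the induction hypothesis applies at $U_{r,-s}=\sigma^{r+s}e^{-yx_{r,-s}}$. After scaling, the terms with $(r,s)\in K$ therefore tend to the terms of \eqref{F}, and the others tend to $0$. This proves \eqref{limit}.

Now let $x$ be generic, and take the limit term by term in the definition of $I_n$.

In type V all factors are small. The limit of $y^{-2n}N_{\lambda\mu}(Q)N_{\mu\lambda}(Q^{-1})$ is a polynomial in $x$ with leading term $(-x^2)^n$. By \eqref{rank1}, $y^{2m}A_m\to1/m!$. Hence $F_n\sim2^n/\big(n!(4h)^n\big)$, which is \eqref{decay}.

For $\ep=2$, put $a_\lambda=\sum_{(i,j)\in\lambda}(-1)^{i+j}$ and $\delta_\lambda=a_\lambda(2a_\lambda-1)$. Then $\delta_\lambda\geq0$ and $\delta_\lambda\equiv|\lambda|\pmod2$. Also $\delta_\lambda=0$ only for $a_\lambda=0$, and $\delta_\lambda=1$ only for $a_\lambda=1$. Evaluate \eqref{char} at $q_1=q_2=-1$. We find that $N_{\lambda\lambda}(1)$ has $|\lambda|-\delta_\lambda$ small factors, while $N_{\lambda\mu}(Q)$ and $N_{\mu\lambda}(Q^{-1})$ have
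\[
\tfrac12\big(n+\tau(a_\lambda+a_\mu-4a_\lambda a_\mu)\big)
\]
each. With $a=a_\lambda+\tau a_\mu$, the total is $2n-2a(a-1)$ in type NS and $2n-2a^2$ in type R. It never exceeds $2n$, and only the pairs with total $2n$ contribute to \eqref{limit}. Such a pair has $n+\delta_\lambda+\delta_\mu$ small factors involving $x$, half with each sign. Its contribution has order $(-x^2)^{-(n+\delta_\lambda+\delta_\mu)/2}$.

The leading terms thus come from $a_\lambda=a_\mu=0$ if $n$ is even, and from $\{a_\lambda,a_\mu\}=\{0,1\}$ if $n$ is odd and the type is NS. All these pairs have total $2n$. By \eqref{rank1},
\[
y^{2m}A_{2m}\to\frac1{8^mm!},\qquad y^{2m}A_{2m+1}\to\frac1{4\cdot8^mm!},
\]
and only partitions with $a_\lambda=0$, respectively $a_\lambda=1$, contribute to these limits. Summing over the size of $\lambda$ gives
\[
F_{2l}\sim\frac{8^{2l}}{2^{2l}(-x^2)^l}\cdot\frac{2^l}{8^l\,l!},\qquad
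F_{2l+1}\sim\frac{8^{2l+1}}{2^{2l}(-x^2)^{l+1}}\cdot\frac{2\cdot2^l}{4\cdot8^l\,l!}.
\]
Since $-x^2\sim8h$, both agree with \eqref{decay}.
\end{proof}

\subsection{A comparison lemma}

Let $Z_0=1,Z_1,Z_2,\dots$ be rational functions of $h$; in type R only even indices are used. We call the sequence \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(A1)] $Z_n$ has the asymptotics \eqref{decay}.
\item[(A2)] $Z_n$ is regular apart from at most simple poles at the $h_{r,s}$ with $(r,s)\in K$ and $rs\leq n$. There are constants $\kappa_{r,s}$, independent of $n$, such that
\[
\Res_{h=h_{r,s}}Z_n=\kappa_{r,s}Z_{n-rs}(h_{r,-s}).
\]
\end{itemize}
The sequence $F_n$ is admissible, with constants $1/R^{(\ep)}_{r,s}$. Denote
\[
\Phi_n(h):=\prod_{(r,s)\in K,\ rs=n}(h-h_{r,s}).
\]

\begin{lem}\label{lem-compare}
Let $(Z_n)$ be admissible, and suppose that $Z_m=F_m$ for all $m<n$. Then $\Phi_n\cdot(Z_n-F_n)$ is a polynomial of degree less than $\deg\Phi_n-\lceil n/\ep\rceil$. In particular, $Z_n=F_n$ if $\deg\Phi_n\leq\lceil n/\ep\rceil$.
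\end{lem}

\begin{proof}
The constant $\kappa_{r,s}$ is the residue of $Z_{rs}$ at $h_{r,s}$, so it equals $1/R^{(\ep)}_{r,s}$ for $rs<n$. By (A2), $Z_n-F_n$ is regular at those $h_{r,s}$. Hence $\Phi_n\cdot(Z_n-F_n)$ is a polynomial. The degree bound holds because $Z_n-F_n=o(h^{-\lceil n/\ep\rceil})$ by (A1) and Proposition~\ref{prop-F}.
\end{proof}

\subsection{The residue of an inverse matrix}

\begin{lem}\label{lem-inverse}
Let $S(h)$ be a symmetric matrix, holomorphic near $h_0$, and let $E=\ker S(h_0)$. Then $\det S$ vanishes at $h_0$ to order at least $\dim E$. If the order equals $\dim E$, the form $S'(h_0)$ is nondegenerate on $E$, and $S^{-1}$ has at most a simple pole. Its residue is the inverse of that form, viewed in $E\otimes E$.
\end{lem}

\begin{proof}
Put $z=h-h_0$. With respect to $E$ and a complement,
\[
S=\begin{pmatrix}zS_1+O(z^2)&O(z)\\ O(z)&S_2+O(z)\end{pmatrix},
\]
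where $S_1=S'(h_0)|_E$ and $S_2$ is invertible. So $\det S=z^{\dim E}(\det S_1\det S_2+O(z))$. If $S_1$ is invertible, block inversion gives $S^{-1}=z^{-1}(S_1^{-1}\oplus0)+O(1)$.
\end{proof}

\section{Whittaker functionals}\label{s-w}

In this section we construct $w_\pm$. Some care is needed because the relations \eqref{GG} are nonlinear.

Call $J^a_{-j}$ $(j\geq1)$, $G^u_{-m}$ $(m\geq\frac32)$ and $L_{-j}$ $(j\geq2)$ the \emph{deep} modes. For a $W$-module $X$, let $C(X)$ be the sum of their images. Let $\fm$ be the span of the remaining creation modes. These are $L_{-1}$, the $G^u_{-1/2}$, and the $J^a_0$ with $a$ of negative weight. We make $\fm$ a Lie superalgebra by omitting the dots in \eqref{GG}. From now on, ordered monomials have the deep modes on the left, then $L_{-1}$, then the $G^u_{-1/2}$, and then the $J^a_0$.

\begin{lem}\label{lem-free}
The subspace $C(X)$ is stable under all creation modes, and $X/C(X)$ is an $\fm$-module. For a Verma module $M$, the quotient $M/C(M)$ is free over $U(\fm)$ with generator $v$.
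\end{lem}

\begin{proof}
For $j\geq1$, every term of $(\,{:}J^aJ^{a'}{:}\,)_{-j}$ has a deep mode as its left factor. So the bracket of a creation mode with a deep mode is a sum of terms that begin with a deep mode. The same is true of the dots in $[G^u_{-1/2},G^{u'}_{-1/2}]$. This proves the first sentence.

For the second, let $C'$ be the span of the basis monomials that contain a deep mode. We must show that $C(M)\subset C'$. Give the modes of $J,G,L$ the degrees $1,\frac32,2$. Every bracket lowers the total degree. Hence a product of modes applied to $v$ is a combination of basis monomials of no larger degree.

Let $Y$ be deep and $Av$ a basis monomial. We prove $YAv\in C'$ by induction on $\deg Y+\deg A$. To put $Y$ in its place we move it past deep modes only, using $Y^2=\frac12[Y,Y]$ if $Y$ is odd and already occurs. The resulting ordered monomial, if there is one, lies in $C'$. Every other term begins with a deep mode and has smaller degree, so the induction hypothesis applies to it.
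\end{proof}

Split $\fm=\fm_+\oplus\fm_0\oplus\fm_-$ by the sign of the $\fh^\natural$-weight. The summands are subalgebras, $\fm_0$ normalizes $\fm_\pm$, and $U(\fm_0)=\CC[D]$. Put
\[
X^\pm:=X/\big(C(X)+\fm_\pm X\big).
\]
The operator $D$ acts on $X^\pm$. The Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{PBW}
U(\fm)=\fm_\pm U(\fm)\oplus\CC[D]\,U(\fm_\mp).
\end{equation}
By Lemma~\ref{lem-free} and \eqref{PBW}, the vectors $D^nv$ form a basis of the weight $\Lambda$ part of $M(\Lambda,h)^\pm$. So there is a unique functional $w_\pm$ on $M(\Lambda,h)$ that factors through $M(\Lambda,h)^\pm$, vanishes on $\fh^\natural$-weights other than $\Lambda$, and has $w_\pm(D^nv)=1$ for all $n$. It satisfies $w_\pm\circ D=w_\pm$. Its values on basis monomials do not depend on $h$.

For the Ramond algebra, let $w_+=w_-$ be $1$ on the monomials $L_{-1}^lv$ and $0$ on the other basis monomials. The negative modes other than $L_{-1}$ span an ideal in the superalgebra of negative modes. Hence $w_\pm$ kills their images, and $w_\pm\circ L_{-1}=w_\pm$.

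In all types, these invariance properties determine $w_\pm$ up to a scalar. Therefore, if $\iota$ is a homomorphism between two Verma modules with the same $\Lambda$, sending the highest weight vector to $\chi$, then
\begin{equation}\label{restrict}
w_\pm\circ\iota=w_\pm(\chi)\,w_\pm .
\end{equation}

\section{Rationality and behaviour at infinity}\label{s-inf}

In this section we define $Z_n$ and verify (A1). Put
\begin{equation}\label{Z}
Z_n:=\sum_{A,A'}w_+(Av)\,\big(S_{0,n/\ep}^{-1}\big)_{A,A'}\,w_-(A'v),
\end{equation}
where $Av$ and $A'v$ run over the basis monomials of weight $\Lambda$ and level $n/\ep$. For $W$ this is a rational function of $h$. For the Ramond algebra it is a rational function of $\beta$. It is even, because the automorphism $G_j\mapsto-G_j$ reverses $\beta$ and preserves $w_\pm$. So it too is a rational function of $h$.

\begin{prop}\label{prop-inf}
The functions \eqref{Z} satisfy {\rm(A1)}.
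\end{prop}

\begin{proof}
We begin with $W$. Rescale the generators by
\[
\hat L_j=h^{-1/2}(L_j-h\delta_{j,0}),\qquad \hat G^u_m=h^{-1/2}G^u_m,
\]
and leave the currents unchanged. Let $|A|$ be the number of modes of $L$ and of the $G^u$ in a monomial $A$. The Gram matrix of the rescaled monomials is
\[
\hat S_{A,A'}=h^{-(|A|+|A'|)/2}S_{A,A'}.
\]
The new structure constants are polynomials in $h^{-1/2}$, and $\hat L_0v=0$. So $\hat S$ has a limit $\hat S_\infty$, which is computed from the limiting relations. These include
\[
[\hat L_i,\hat L_j]=2i\,\delta_{i+j,0},\qquad
[\hat L_i,J^a_j]=[\hat L_i,\hat G^u_m]=0,\qquad
[\hat G^u_l,\hat G^{u'}_m]=B(u,u')\delta_{l+m,0}.
\]

The matrix $\hat S_\infty$ is invertible if $\deg_h\det S_{\nu,d}=\sum_A|A|$, and we check this equality. Consider a creation mode of weight $\gamma$, level $m$ and parity sign $\eta$. The total number of its occurrences in the basis monomials of weight $\Lambda+\nu$ and level $d$ is $\sum_{j\geq1}\eta^{j-1}p(\nu-j\gamma,d-jm)$. The form $B$ pairs opposite weights of equal parity. Hence the $G^u$ with $\gamma_u\neq0$ account for the degree of the second product in \eqref{detW}. The modes of $L$ contribute $\sum_{r,s\geq1}p(\nu,d-rs)$, which in type V is the degree of the first product. In type NS the modes of $L$ and $G$ together contribute
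\[
\sum_{r\geq1,\ s\text{ even}}p(\nu,d-\tfrac{rs}2)+\sum_{r\text{ odd},\ s\geq1}(-1)^{s-1}p(\nu,d-\tfrac{rs}2)
=\sum_{(r,s)\in K}p(\nu,d-\tfrac{rs}2),
\]
as required. It follows that
\[
Z_n=\sum_{A,A'}h^{-(|A|+|A'|)/2}\,w_+(Av)\,w_-(A'v)\,\big((\hat S_\infty^{-1})_{A,A'}+o(1)\big).
\]

Only monomials without deep modes contribute, and they have $|A|\geq\lceil n/\ep\rceil$. Put $l=\lfloor n/\ep\rfloor$. If the level is $l$, equality holds only for $A_0=L_{-1}^l$. If the level is $l+\frac12$, equality holds for $L_{-1}^lG^u_{-1/2}$ followed by a monomial in the $J^a_0$. Then $u$ has positive weight unless this monomial is empty, so $w_+$ kills all of them except $A_0=L_{-1}^lG_{-1/2}$.

In both cases $w_\pm(A_0v)=1$. By the limiting relations, $A_0$ is orthogonal to every other basis monomial for $\hat S_\infty$, and its norm is $l!\,2^{\lceil n/\ep\rceil}$. This gives (A1).

For the Ramond algebra, rescale in the same way with $\beta$ in place of $h^{1/2}$. The limiting relations are those of a Heisenberg algebra and a Clifford algebra that commute with each other. So $\hat S_\infty$ is diagonal and invertible, with entry $l!\,2^l$ at $L_{-1}^l$. Hence $Z_{2l}\sim1/\big(l!(2\beta^2)^l\big)$, and $\beta^2\sim h$.
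\end{proof}

\section{Determination of the poles}\label{s-poles}

In this section we verify (A2). By \eqref{detW} and \eqref{detR}, only the neutral and charged zeros need to be examined.

\subsection{The neutral zeros}

The following argument is the usual one behind Zamolodchikov's recursion; compare \cite{HJS07,HJS10}. It applies to all three types. In type R we fix either value of $\beta$ above $h_{r,s}$.

\begin{prop}\label{prop-neutral}
Let $(r,s)\in K$. At $h=h_{r,s}$ the Verma module has a neutral singular vector $\chi$ of level $rs/\ep$, unique up to a scalar, and $\cN(\chi)\neq0$. The function $Z_n$ is regular at $h_{r,s}$ for $n<rs$. For $n\geq rs$ it has at most a simple pole there, and
\begin{equation}\label{res}
\Res_{h=h_{r,s}}Z_n=\frac{w_+(\chi)w_-(\chi)}{\cN(\chi)}\,Z_{n-rs}(h_{r,-s}).
\end{equation}
\end{prop}

\begin{proof}
Let $E$ be the radical of the form at $h_{r,s}$. By genericity, $\det S_{\nu,d}$ vanishes there to order exactly $p(\nu,d-rs/\ep)$. So $Z_n$ is regular for $n<rs$, and Lemma~\ref{lem-inverse} gives
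\begin{equation}\label{dimE}
\dim E_{\nu,d}\leq p(\nu,d-rs/\ep).
\end{equation}
The space $E_{0,rs/\ep}$ is a line $\CC\chi$. By \eqref{dimE} all raising modes kill $\chi$. In type R, $\chi$ is also an eigenvector of $G_0$. Uniqueness holds because every singular vector of positive level lies in $E$.

The Verma module $M'$ with the highest weight of $\chi$ has $h=h_{r,-s}$. No factor of its determinants vanishes, so it is irreducible. We obtain an injection $\iota\colon M'\to E$, which is onto by \eqref{dimE}. Thus equality holds in \eqref{dimE}, and the second part of Lemma~\ref{lem-inverse} applies.

Let $Y$ be a mode with adjoint $Y^\dagger$, and let $e,e'\in E$. Differentiate $\langle Ye,e'\rangle_h=\langle e,Y^\dagger e'\rangle_h$ at $h_{r,s}$. The terms containing derivatives of $Y$ or $Y^\dagger$ vanish, since $e$ and $e'$ lie in the radical. So the derivative of the form is contravariant on $E$. Its pullback by $\iota$ is therefore $\cN(\chi)$ times the form of $M'$. It is nondegenerate, whence $\cN(\chi)\neq0$. Lemma~\ref{lem-inverse} and \eqref{restrict} now give \eqref{res}.
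\end{proof}

\subsection{The charged zeros}

This subsection concerns $W$ only. The charged zeros need not be simple, so we do not use Lemma~\ref{lem-inverse}.

For a generic $\Lambda'$ and $h'\in\CC$, let $\cO$ be the ring of rational functions of $h$ that are regular at $h'$. Let $M_\cO$ be the Verma module $M(\Lambda',h)$ over $\cO$. Let $M_\cO^\vee\subset\CC(h)\otimes M_\cO$ be its dual lattice, taken weight by weight. Both are stable under all modes. Define
\[
T(\Lambda',h'):=M_\cO^\vee/M_\cO .
\]
The dimension of its $(\nu,d)$ component is the order of vanishing of $\det S_{\nu,d}$ at $h'$. The radical of $M(\Lambda',h')$ embeds in it through $e\mapsto e/(h-h')$. Like a Verma module, it has local composition series, and its irreducible constituents are determined by its character.

The next lemma is an instance of the linkage argument of Kac and Kazhdan \cite{KK}.

\begin{lem}\label{lem-link}
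Suppose that $\Omega(\Lambda,h_0)=P_{\gamma,m,n}(\Lambda)^2$ for a nonzero weight $\gamma$ of $\fg_{-1/2}$, with $m,n$ as in \eqref{detW}. Then the highest $\fh^\natural$-weight of every constituent of $T(\Lambda,h_0)$ lies in $\Lambda-\ZZ_{>0}\gamma$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of pairs $(\Lambda',h')$ such that $\Lambda'\in\Lambda+\ZZ\gamma$ and
\[
\Omega(\Lambda',h')=\big(2(\Lambda|\gamma)+2mt+a\big)^2\quad\text{for some }a\in\KK.
\]
It contains $(\Lambda,h_0)$. Let $(\Lambda',h')\in\Sigma$. No neutral factor vanishes there, because $(\Lambda|\gamma)$ is a nonzero linear form in the coordinates of $\Lambda$. If the charged factor indexed by $(\gamma',m',j)$ vanishes, algebraic independence gives $(\gamma',m')=\pm(\gamma,m)$. The sign is $+$ since $m,m'>0$. For such $j$ the definitions give
\[
\Omega(\Lambda'-j\gamma,h'+jm)=\big(P_{\gamma,m,j}(\Lambda')+j\big)^2,
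\]
so $(\Lambda'-j\gamma,h'+jm)\in\Sigma$. By \eqref{detW}, the character of $T(\Lambda',h')$ is an integer combination of the characters of these modules $M(\Lambda'-j\gamma,h'+jm)$.

We now show that a constituent of $T(\Lambda',h')$ starting at level $d$ has highest weight in $\Lambda'-\ZZ_{>0}\gamma$. We use induction on $d$, for all of $\Sigma$ at once. The constituent occurs in one of the above Verma modules, at level $d-jm<d$. If it is the top constituent there, its weight is $\Lambda'-j\gamma$. Otherwise it occurs in the radical, hence in $T(\Lambda'-j\gamma,h'+jm)$, and the induction hypothesis applies.
\end{proof}

\begin{prop}\label{prop-charged}
Every $Z_n$ is regular at every charged zero.
\end{prop}

\begin{proof}
Let $h_0$ and $\gamma$ be as in Lemma~\ref{lem-link}, and put $T=T(\Lambda,h_0)$. Assume that $\gamma$ is positive. For negative $\gamma$, exchange $+$ and $-$ below and reverse the inequality between weights.

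Suppose that a component of $T$ is not spanned by images of creation modes. Then the contragredient module of $T$, which has the same character, contains a singular vector of that weight. By Lemma~\ref{lem-link}, the $\fh^\natural$-weight lies in $\Lambda-\ZZ_{>0}\gamma$. Levels are bounded below, and at each level the weights are bounded above. By induction, $T$ is therefore generated under the creation modes by its components with weights in $\Lambda-\ZZ_{>0}\gamma$.

By Lemma~\ref{lem-free}, these components generate $T/C(T)$ over $U(\fm)$. By \eqref{PBW}, all weights of $T^+$ are then smaller than $\Lambda$. Thus every vector of weight $\Lambda$ in $M_\cO^\vee$ lies in
\[
M_\cO+C(M_\cO^\vee)+\fm_+M_\cO^\vee .
\]
Extend $w_+$ linearly over $\CC(h)$. It kills the last two summands and maps the first into $\cO$. Hence $w_+(M_\cO^\vee)\subset\cO$.

Let $e$ be the vector of weight $\Lambda$ and level $n/\ep$ that represents $w_-$ on this component with respect to the form. Since $w_-(M_\cO)\subset\cO$, we have $e\in M_\cO^\vee$. Therefore $Z_n=w_+(e)\in\cO$.
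\end{proof}

Propositions~\ref{prop-inf}, \ref{prop-neutral} and \ref{prop-charged} show that the sequence \eqref{Z} is admissible in every type, with
\begin{equation}\label{kappa}
\kappa_{r,s}=\frac{w_+(\chi)w_-(\chi)}{\cN(\chi)}.
\end{equation}

\section{Proof of Theorem~\ref{thm-R}}\label{s-R}

In this section the type is R. We prove $Z_{2l}=F_{2l}$ by induction on the level $l$. Taking residues then gives $\kappa_{r,s}=1/R^{(2)}_{r,s}$. In view of \eqref{kappa} and $w_+=w_-$, this is Theorem~\ref{thm-R}.

The degree of $\Phi_{2l}$ is twice the number of odd divisors of $l$. For even $l$ there are at most $l/2$ of them. For odd $l\geq5$ there are at most $(l-1)/2$, because $l-2$ does not divide $l$. So Lemma~\ref{lem-compare} provides the induction step unless $l=1$ or $l=3$. We treat these two levels in turn.

\subsection{Level one}

In the basis $L_{-1}v$, $G_{-1}v$,
\[
S_{0,1}=\begin{pmatrix}2h&3\beta/2\\ 3\beta/2&2h+c/4\end{pmatrix}.
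\]
Hence
\begin{equation}\label{Z2}
Z_2=\frac{2h+c/4}{4(h-h_{2,1})(h-h_{1,2})},\qquad
h_{2,1}=-\frac3{16}-\frac{3b^2}8,\quad h_{1,2}=-\frac3{16}-\frac3{8b^2}.
\end{equation}
The residue at $h_{2,1}$ is
\[
\frac{2+b^{-2}}{2(b^{-2}-b^2)}=\frac{x_{2,1}}{x_{2,0}\,x_{-1,1}\,x_{1,1}}=\frac1{R^{(2)}_{2,1}}.
\]
Replacing $b$ by $1/b$ gives the residue at $h_{1,2}$. Thus $Z_2=F_2$.

\subsection{Level three}

We know that $Z_2=F_2$ and $Z_4=F_4$. Since $\deg\Phi_6=4$, Lemma~\ref{lem-compare} gives
\[
Z_6-F_6=\frac{C}{\Phi_6(h)}
\]
for a constant $C$. To find $C$, consider $\Phi_8\cdot(Z_8-F_8)$. This function is $O(h^{-2})$ by (A1), so its residues sum to zero. By (A2) its poles are among the $h_{r,s}$ with $rs=2$ or $rs=6$. For $rs=6$ we have $\kappa_{r,s}-1/R^{(2)}_{r,s}=C/\Phi_6'(h_{r,s})$. The sum of the residues is therefore $C\,\Theta$, where
\[
\Theta=\sum_{rs=2}\frac{\Phi_8(h_{r,s})}{R^{(2)}_{r,s}\,\Phi_6(h_{r,-s})}
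+\sum_{rs=6}\frac{\Phi_8(h_{r,s})\,Z_2(h_{r,-s})}{\Phi_6'(h_{r,s})}.
\]
This is a rational function of $b$ with rational coefficients. As $b$ is transcendental, it is enough to show that this function has a pole.

Specialize to $b^2=-5/3$, where $3b\,x_{i,j}=3j-5i$. Two numbers $h_{i,j}$ then agree exactly when their values of $|3j-5i|$ agree. The relevant values are
\[
\begin{array}{c|cc|cccc|cc}
(r,s)&(2,1)&(1,2)&(1,6)&(2,3)&(3,2)&(6,1)&(1,8)&(8,1)\\ \hline
h_{r,s}&7&1&13&1&9&27&19&37\\
h_{r,-s}&13&11&23&19&21&33&&
\end{array}
\]
The four roots of $\Phi_6$ remain distinct. No $h_{r,-s}$ with $rs=6$ meets a pole of \eqref{Z2}. So the second sum in $\Theta$ is regular. Both $R^{(2)}_{2,1}$ and $R^{(2)}_{1,2}$ are finite and nonzero, and $\Phi_6(h_{1,-2})\neq0$. So the term $(1,2)$ of the first sum is regular too. In the term $(2,1)$ we have $\Phi_8(h_{2,1})\neq0$, while $\Phi_6(h_{2,-1})=0$ because $h_{2,-1}=h_{1,6}$.

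Exactly one term is singular, so $\Theta\neq0$ and $C=0$. This finishes the induction and the proof of Theorem~\ref{thm-R}.

\section{Proof of Theorem~\ref{thm-W}}\label{s-W}

In this section the type is V or NS. A pair $(r,s)\in K$ with $rs=n$ is determined by $r$, and $r$ satisfies $1\leq r\leq n$ and $r\equiv n\pmod\ep$. Hence $\deg\Phi_n\leq\lceil n/\ep\rceil$ for every $n$. By Lemma~\ref{lem-compare} and induction,
\begin{equation}\label{AGT}
Z_n=F_n\qquad\text{for all }n\geq0 .
\end{equation}
Take $n=rs$ and compare the residues at $h_{r,s}$. By \eqref{kappa},
\[
\frac{w_+(\chi)w_-(\chi)}{\cN(\chi)}=\frac1{R^{(\ep)}_{r,s}}.
\]
This shows that $w_\pm(\chi)\neq0$ and proves \eqref{main-W}.

Note that \eqref{AGT} and \eqref{limit} also express the pairing \eqref{Z}, for every minimal $W$-algebra, as an explicit sum over pairs of partitions.

\section{Proof of Theorem~\ref{thm-2}}\label{s-2}

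In this section $W$ is the $N=2$ algebra. It has type V, with $k+1=t$, $\rho^\natural=0$ and $2(\Lambda|\Lambda)=-q^2$. We take the weight of $G^+$ to be positive.

\subsection{The neutral vectors}

Put $e_\pm=\prod_{j=1}^r\big(q\pm s+(2j-r-1)t\big)$. D\"orrzapf \cite{Do} proved that the neutral singular vector at $h_{r,s}$ is proportional to
\[
L_{-1}^{rs-1}\big(e_+G^+_{-1/2}G^-_{-1/2}+e_-G^-_{-1/2}G^+_{-1/2}\big)v+\cdots,
\]
where the omitted monomials contain deep modes. (His $t$ and $s$ are our $2t$ and $2s$.) Since $\{G^+_{-1/2},G^-_{-1/2}\}=2L_{-1}$, the functionals $w_+$ and $w_-$ take the values $2e_-$ and $2e_+$ on this vector. The normalization in part (1) is $w_+(\chi)=1$, so $w_-(\chi)=e_+/e_-$. Part (1) now follows from Theorem~\ref{thm-W}.

\subsection{The charged vectors}

The automorphism $G^\pm\mapsto G^\mp$, $J\mapsto-J$ reduces part (2) to the upper sign. We use extremal vectors, as in \cite{ST}. Below, $l$ runs over $\frac12,\frac32,\dots$. Put
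\[
v_{-1/2}=v,\qquad v_l=G^+_{-l}v_{l-1},\qquad
\varphi_l(h,q)=2h-2lq-2t(l^2-\tfrac14).
\]
Each $v_l$ spans the lowest level of its charge. Hence $G^-_lv_{l-1}=0$, and the anticommutator gives $G^-_lv_l=\varphi_l(h,q)v_{l-1}$. With $m=n+\frac12$ it follows that
\begin{equation}\label{ext}
\langle v_m,v_m\rangle_h=\prod_{l\leq m}\varphi_l(h,q).
\end{equation}

The value of $h$ in part (2) is the zero of $\varphi_m$. At this value $v_m$ lies in the radical, and so does
\[
\chi:=2^{-n}G^-_{1/2}G^-_{3/2}\cdots G^-_{m-1}v_m .
\]
This vector has level $m$. By \eqref{detW} the radical is zero at lower levels and is a line at level $m$. So $\chi$ is the required singular vector, provided that its leading coefficient is $1$.

To check this, straighten the product of $n$ modes $G^-$ and $n+1$ modes $G^+$. In a term that produces $L_{-1}^nG^+_{-1/2}v$, each $L_{-1}$ uses at least one mode of each kind. So each uses exactly one of each, and $G^-_l$ is paired with $G^+_{-l-1}$. These pairs are nested and each contributes $2L_{-1}$. The coefficient is thus $1$.

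For $l<m$ write
\[
\varphi_l=\varphi_l(h,q)=2(m-l)\big(q+(m+l)t\big),\qquad
\psi_l=\varphi_l(h+m,q+1)=2(m-l)\big(q+1+(m+l)t\big).
\]
The vector $G^+_{1-m}\cdots G^+_{-1/2}\chi$ has the charge and level of $v_m$, so it equals $av_m$ for a scalar $a$. Applying $G^-_{1/2}\cdots G^-_{m-1}$ gives $2^na=\prod_{l<m}\psi_l$. As in Proposition~\ref{prop-neutral}, the derivative of the form is contravariant on the radical. We evaluate it on $av_m$ once by contravariance and once by \eqref{ext}, and obtain
\[
\cN(\chi)\prod_{l<m}\psi_l=2a^2\prod_{l<m}\varphi_l .
\]
Therefore
\[
\cN(\chi)=2\cdot4^{-n}\prod_{l<m}\varphi_l\psi_l
=2\,(n!)^2\prod_{j=n+1}^{2n}(q+jt)(q+1+jt),
\]
which is part (2).

\end{document}
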